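\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{yhmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand\supp{\operatorname{supp}}
\newcommand\id{\mathrm{id}}
\newcommand\cP{{\mathcal P}}
\newcommand\F{{\mathcal F}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\1{{\mathbf 1}}

\title[A greedy coupling on groups of permutations]
{A greedy coupling proof of the transport-entropy inequalities
on groups of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samson proved weak transport-entropy inequalities on locally acting groups of
permutations. They contain the concentration theorems of Talagrand and of
Luczak and McDiarmid, and they cover the Ewens distributions. We derive all
these inequalities from one sequential coupling, which uncovers a permutation
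matrix line by line. The dimension-free inequality is obtained by always
uncovering the row or column of largest expected weight. The proof uses neither
infimum convolutions nor a strengthened induction hypothesis. It recovers all
the original constants and improves some of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be the group of permutations of $[n]=\{1,\ldots,n\}$, $n\geq2$,
equipped with the Hamming distance
$d_H(\sigma,\tau):=\#\{i:\sigma(i)\neq\tau(i)\}$. Maurey \cite{Mau79} showed
that its uniform law $\mu_o$ has Gaussian concentration at scale $\sqrt n$.
Talagrand found a dimension-free form of this fact, in terms of
\[
f(\sigma,A):=\min_{p\in\cP(A)}\sum_{i=1}^n p\{\tau:\tau(i)\neq\sigma(i)\}^2,
\]
where $\cP(A)$ is the set of probability measures on $A$.

\begin{theorem}[\cite{Tal95}]\label{tal}
Every nonempty set $A\subset S_n$ satisfies
$\int e^{f(\sigma,A)/16}\,d\mu_o(\sigma)\leq1/\mu_o(A)$.
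\end{theorem}

McDiarmid \cite{McD02} treated products of symmetric groups, and Luczak and
McDiarmid \cite{LM03} treated locally acting groups. Samson \cite{Sam17} then
strengthened these results to transport-entropy inequalities and allowed
non-uniform measures. Our purpose is to give a short proof of his main theorem.
We first recall its setting.

For $t\in S_n$, put $\supp(t):=\{i:t(i)\neq i\}$ and $\deg(t):=\#\supp(t)$.
Fix $\ell\geq2$. A subgroup $G$ of $S_n$ is \emph{$\ell$-local} if, for all
$\sigma\in G$ and $i\in[n]$, some $t\in G$ satisfies
\[
t(i)=\sigma(i),\qquad \supp(t)\subset\supp(\sigma),\qquad \deg(t)\leq\ell .
\]
Thus $S_n$ is $2$-local and the alternating group is $3$-local.

For any subgroup $G$, let $G_j$ be the pointwise stabilizer of
$\{j+1,\ldots,n\}$ in $G$, let $O_j$ be the orbit of $j$ under $G_j$, and let
$K_n:=\#\{j:O_j\neq\{j\}\}$. An \emph{$\ell$-local base} of $G$ is a family
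$\mathcal T=(t_{i,j})_{j\in[n],\,i\in O_j}$ with
\[
t_{i,j}\in G_j,\qquad t_{i,j}(i)=j,\qquad \deg(t_{i,j})\leq\ell,\qquad
t_{j,j}=\id .
\]
The class $\mathcal M_{\mathcal T}$ consists of the laws of the products
\begin{equation}\label{product}
t_{I_1,1}\,t_{I_2,2}\cdots t_{I_n,n},
\end{equation}
where the $I_j\in O_j$ are independent with arbitrary distributions. (The first
factor is always the identity.) For $G=S_n$ with its base of transpositions,
this class contains the Ewens distributions, which give each permutation a mass
proportional to $\theta^{\text{number of cycles}}$.

Let $d_T(\sigma,\tau)$ be the least $k$ such that $\sigma^{-1}\tau$ is a
product of $k$ elements of $G$ of degree at most $\ell$. For $d=d_H$ or $d=d_T$
and $\nu_1,\nu_2\in\cP(G)$, we consider the costs
\begin{align*}
W_1(\nu_1,\nu_2)&:=\inf\ \E\, d(X,Y),\\
\widetilde T_2(\nu_2|\nu_1)&:=\inf\ \E\big[\E[d(X,Y)\,|\,X]^2\big],\\
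\wideparen T_2(\nu_2|\nu_1)&:=\inf\ \E\sum_{i=1}^n
\PP\big(X(i)\neq Y(i)\,|\,X\big)^2,
\end{align*}
the infima being over all couplings of $X\sim\nu_1$ and $Y\sim\nu_2$. The
relative entropy is $H(\nu|\mu):=\int\log(d\nu/d\mu)\,d\nu$ if $\nu\ll\mu$, and
$+\infty$ otherwise.

\begin{theorem}\label{main}
Let $G$ be a subgroup of $S_n$ and let $\mu\in\cP(G)$. Assume one of the
following, and define $c_H$ and $c_T$ accordingly.
\begin{enumerate}
\item[(U)] $G$ is $\ell$-local and $\mu$ is uniform; $c_H:=\ell$, $c_T:=1$.
\item[(M)] $G$ has an $\ell$-local base $\mathcal T$ and
$\mu\in\mathcal M_{\mathcal T}$; $c_H:=\min(2\ell-1,n)$, $c_T:=2$.
\end{enumerate}
Let $\nu_1,\nu_2\in\cP(G)$ and $D:=\sqrt{H(\nu_1|\mu)}+\sqrt{H(\nu_2|\mu)}$.
\begin{enumerate}
\item[(a)] For $(d,c)=(d_H,c_H)$ and for $(d,c)=(d_T,c_T)$,
\[
\frac2{c^2}\,W_1^2(\nu_1,\nu_2)\leq K_nD^2
\qquad\text{and}\qquad
\frac1{2c^2}\,\widetilde T_2(\nu_2|\nu_1)\leq K_nD^2 .
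\]
\item[(b)] In case {\rm(M)}, assume in addition that $G$ is normal in $S_n$ and
that
\begin{equation}\label{inv}
\mu(\sigma)=\mu(\sigma^{-1})=\mu(s\sigma s^{-1}),
\qquad\sigma\in G,\ s\in S_n .
\end{equation}
Then, in both cases,
\[
\frac1{2c_H^2}\,\wideparen T_2(\nu_2|\nu_1)\leq D^2 .
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Comments:}
\begin{itemize}
\item Theorem \ref{main} contains Theorem 1.3 of \cite{Sam17}. Part (a) is the
same. In part (b), the constant $c_H^2$ replaces
\[
2(\ell-1)^2+2=\ell^2+(\ell-2)^2
\]
in case (U), and
\[
8(\ell-1)^2+2=(2\ell-1)^2+(2\ell-3)^2
\]
in case (M). For the alternating group and for the Ewens distributions, $10$
becomes $9$.

\item The proof in \cite{Sam17} passes to infimum-convolution inequalities by
the duality of \cite{GRST17}, and runs a separate induction for each of the
three costs. For (b), following \cite{Tal95,LM03}, the induction carries a
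stronger statement in which one coordinate counts twice, and each step
estimates the quadratic cost of a mixture of measures on two cosets. Sambale
and Sinulis \cite{SS19} gave another proof of Theorem \ref{tal}, with $144$ in
place of $16$. It rests on the modified logarithmic Sobolev inequality for
random transpositions and concerns the uniform law on $S_n$.

\item Here is the idea of our proof of (b). It suffices to bound a weighted
Hamming cost, with weights depending on $X$. We uncover $X$ and $Y$ one row or
column at a time, and correct $Y$ whenever they disagree. A correction disturbs
the entry of $X$ just uncovered and at most $c_H-1$ hidden entries. If the next
line is always the heaviest one, each of these hidden entries weighs no more,
in conditional mean, than the entry uncovered next. The Cauchy--Schwarz
inequality does the rest.

\item Several ingredients are classical. The sequential coupling and the
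one-step estimates of Lemma \ref{onestep} are Marton's \cite{Mar96a,Mar96b};
see \cite{Dem97,Sam07} for sharper forms with two measures, and \cite{Mar03}
for a coupling approach that yields Maurey's theorem. Weights depending on $X$
are used to linearize the weak cost in \cite{Sam00}. Comparing conditional laws
by short translations goes back to \cite{Mau79}, and Lemma \ref{good} is a
version of the coset identities of \cite{LM03,Sam17}. Our use of both rows and
columns corresponds to Talagrand's use of $\sigma\mapsto\sigma^{-1}$. For
deterministic weights, exposing coordinates by decreasing weight is a known
device for martingale bounds, see for instance \cite{AP21}. What we add is the
adaptive greedy order for weights depending on $X$, which brings (b) within
reach of Marton's coupling.
\end{itemize}

The concentration property follows at once. For $G=S_n$, $\mu=\mu_o$ and
$\alpha=1/2$, the next statement is Theorem \ref{tal}.

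\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}\,{\rm(b)}, for all $\alpha\in(0,1)$
and $A\subset G$ with $\mu(A)>0$,
\[
\int e^{\alpha f(\sigma,A)/(2c_H^2)}\,d\mu(\sigma)
\leq\mu(A)^{-\alpha/(1-\alpha)} .
\]
\end{corollary}

\begin{proof}
Let $g:=\alpha f(\cdot,A)/(2c_H^2)$, let $\nu_1$ be proportional to $e^g\mu$,
and let $\nu_2:=\mu(\cdot\,|A)$. Then
$\int f(\cdot,A)\,d\nu_1\leq\wideparen T_2(\nu_2|\nu_1)$. Since
$D^2\leq H(\nu_1|\mu)/\alpha+H(\nu_2|\mu)/(1-\alpha)$, the theorem gives
\[
\log\int e^g\,d\mu=\int g\,d\nu_1-H(\nu_1|\mu)
\leq\frac\alpha{1-\alpha}H(\nu_2|\mu)
=\frac\alpha{1-\alpha}\log\frac1{\mu(A)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume that $\nu_1,\nu_2\ll\mu$. We identify a permutation $\sigma$ with
the set of \emph{cells} $\{(i,\sigma(i)):i\in[n]\}\subset[n]^2$. A \emph{line}
is a row $\{i\}\times[n]$ or a column $[n]\times\{j\}$. Each line $L$ contains
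exactly one cell of $\sigma$, denoted by $\sigma[L]$.

Let $R$ be a set of cells. A line is \emph{$R$-free} if it does not meet $R$. A
measure $\rho\in\cP(G)$ \emph{charges} $R$ if $\rho\{\sigma:\sigma\supset R\}>0$,
and then $\rho^R$ denotes $\rho$ conditioned on this event. We write $R+x$ for
$R\cup\{x\}$ and $\rho^x$ for $\rho^{\{x\}}$.

An \emph{$L$-move} is a map $\Phi(\sigma)=\sigma t$ if $L$ is a column, or
$\Phi(\sigma)=t\sigma$ if $L$ is a row, where
\[
t\in G,\qquad\deg(t)\leq c_H,\qquad d_T(\id,t)\leq c_T .
\]
On the array $[n]^2$, an $L$-move permutes the lines perpendicular to $L$. It
displaces at most $c_H$ of them and fixes all other cells.

Suppose that $\mu$ charges $R$ and that $L$ is $R$-free. We call $(R,L)$
\emph{good} if, whenever $x,y\in L$ and $\mu$ charges $R+x$ and $R+y$, some
$L$-move $\Phi$ pushes $\mu^{R+y}$ forward to $\mu^{R+x}$:
\begin{equation}\label{move}
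\Phi\#\mu^{R+y}=\mu^{R+x}.
\end{equation}

\begin{lemma}\label{good}
Suppose that $\mu$ charges $R$ and that $L$ is $R$-free.
\begin{enumerate}
\item If $L$ is column $k$ and $R$ occupies exactly the columns
$k+1,\ldots,n$, then $(R,L)$ is good.
\item Under the assumptions of Theorem \ref{main}\,{\rm(b)}, $(R,L)$ is always
good.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $L$ be column $k$.

\emph{Case} (U). Write $x=(i,k)$, $y=(i',k)$, and take $\sigma\supset R+x$ and
$\tau\supset R+y$ in $G$. Then $\tau^{-1}\sigma$ sends $i$ to $i'$ and fixes
the index of every row that meets $R$. By locality, some $t\in G$ of degree at
most $\ell$ does the same. Right multiplication by $t$ is a bijection from the
elements of $G$ containing $R+y$ to those containing $R+x$. This gives
\eqref{move}, for any $R$.

\emph{Case} (M). Let $R$ be as in (1). For each $j$, split the product
\eqref{product} as $\sigma=g_j\,t_{I_j,j}\,h_j$. As $g_j$ fixes $j$, we have
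$\sigma^{-1}(j)=h_j^{-1}(I_j)$, and $h_j$ depends only on
$I_{j+1},\ldots,I_n$. Hence the cells of $\sigma$ in columns $n,\ldots,k$
determine, and are determined by, $I_n,\ldots,I_k$. By independence,
$\mu^{R+x}$ and $\mu^{R+y}$ are therefore the laws of $g_k\,t_{i,k}\,h$ and
$g_k\,t_{i',k}\,h$, for some fixed $h\in G$ and $i,i'\in O_k$. So \eqref{move}
holds for right multiplication by
\[
t:=h^{-1}\,t_{i',k}^{-1}\,t_{i,k}\,h .
\]
This is a product of two elements of $G$ of degree at most $\ell$. Also
$\deg(t)\leq2\ell-1$, because each of $t_{i,k}$, $t_{i',k}$ either moves $k$ or
is the identity. This proves (1). Under the assumptions of (b), conjugation by
$s\in S_n$ preserves $G$, $\mu$ and degrees, hence also good pairs. It acts on
cells by $(i,j)\mapsto(s(i),s(j))$, so a suitable $s$ brings any $R$ and any
$R$-free column to the position of (1).

It remains to treat rows in (2). In both cases, inversion preserves $\mu$ and
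transposes the array, exchanging rows with columns and the two kinds of moves.
\end{proof}

We also need the following standard estimates, proved in the Appendix.

\begin{lemma}\label{onestep}
Let $p,q\ll r$ be probability measures on a finite set, and let
$\Delta:=\sqrt{H(p|r)}+\sqrt{H(q|r)}$. Then
\[
\sum_x\big(p(x)-q(x)\big)_+\leq\frac\Delta{\sqrt2}
\qquad\text{and}\qquad
\int\Big(1-\frac{q(x)}{p(x)}\Big)_+^2\,dp(x)\leq2\Delta^2 .
\]
\end{lemma}

We now construct the coupling. Fix a \emph{rule}, that is, a map assigning to
each set $R$ of fewer than $n$ cells charged by $\nu_1$ an $R$-free line $L(R)$
such that $(R,L(R))$ is good.

Start from $R_0:=\emptyset$ and $\rho_0:=\nu_2$. At step $m=1,\ldots,n$, we are
given a set $R=R_{m-1}$ of $m-1$ cells charged by $\nu_1$, and a probability
measure $\rho_{m-1}\ll\mu^R$. Let $L_m:=L(R)$, and let $p_m$, $q_m$, $r_m$ be
the laws of $\sigma[L_m]$ under $\nu_1^R$, $\rho_{m-1}$, $\mu^R$ respectively.
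Given the past, draw $(x_m,y_m)$ from a maximal coupling of $p_m$ and $q_m$,
that is, one giving mass $\min(p_m(x),q_m(x))$ to each pair $(x,x)$. Let
$\Phi_m$ be an $L_m$-move satisfying \eqref{move} for $(R,x_m,y_m)$, chosen as
a function of this triple and equal to the identity if $x_m=y_m$. Set
\[
R_m:=R_{m-1}+x_m,\qquad\rho_m:=\Phi_m\#\rho_{m-1}^{y_m}.
\]
Then $\nu_1$ charges $R_m$, and $\rho_m\ll\mu^{R_m}$ by \eqref{move}, so the
construction continues.

After $n$ steps, $X:=R_n$ is a permutation. We obtain $Y$ by undoing the moves:
\[
Y_n:=X,\qquad Y_{m-1}:=\Phi_m^{-1}(Y_m),\qquad Y:=Y_0 .
\]
Since $x_m=X[L(R_{m-1})]$, all the $x_m$ are functions of $X$. Let $\F_m$ be
the $\sigma$-field generated by the first $m$ draws, and put
\[
B_m:=\{x_m\neq y_m\},\qquad\varepsilon_m:=\PP(B_m\,|\,X).
\]

\begin{lemma}\label{coupling}
Given $\F_m$, the law of $X$ is $\nu_1^{R_m}$ and the law of $Y_m$ is $\rho_m$.
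In particular, $X\sim\nu_1$ and $Y\sim\nu_2$. Moreover,
\begin{equation}\label{errors}
\sum_{m=1}^n\PP(B_m)^2\leq\frac{D^2}2
\qquad\text{and}\qquad
\E\sum_{m=1}^n\varepsilon_m^2\leq2D^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $m=n$, both measures are the point mass at $X$. If the first claim holds
for $m$, then, given $\F_m$, the laws of $X$ and $Y_{m-1}$ are
$(\nu_1^{R_{m-1}})^{x_m}$ and $\rho_{m-1}^{y_m}$. Averaging over $x_m\sim p_m$
and $y_m\sim q_m$ gives the claim for $m-1$.

By the chain rule for relative entropy, and then by \eqref{move},
\begin{align*}
H(\rho_{m-1}|\mu^{R_{m-1}})
&=H(q_m|r_m)+\E\big[H(\rho_{m-1}^{y_m}|\mu^{R_{m-1}+y_m})\,\big|\,\F_{m-1}\big]\\
&=H(q_m|r_m)+\E\big[H(\rho_m|\mu^{R_m})\,\big|\,\F_{m-1}\big].
\end{align*}
Summing gives $\E\sum_mH(q_m|r_m)=H(\nu_2|\mu)$. The chain rule likewise gives
$\E\sum_mH(p_m|r_m)=H(\nu_1|\mu)$. By Minkowski's inequality,
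\begin{equation}\label{chain}
\E\sum_{m=1}^n\Delta_m^2\leq D^2,\qquad\text{where}\quad
\Delta_m:=\sqrt{H(p_m|r_m)}+\sqrt{H(q_m|r_m)} .
\end{equation}

The law of $X$ given $\F_m$ does not involve $y_m$, so $X$ and $y_m$ are
independent given $\F_{m-1}$ and $x_m$. As $x_m$ is a function of $X$, it
follows that
\[
\PP(B_m\,|\,\F_{m-1},X)=\PP(B_m\,|\,\F_{m-1},x_m)
=\Big(1-\frac{q_m(x_m)}{p_m(x_m)}\Big)_+ .
\]
Lemma \ref{onestep} and Jensen's inequality now yield
$\PP(B_m)^2\leq\frac12\E\Delta_m^2$ and $\E\varepsilon_m^2\leq2\E\Delta_m^2$.
With \eqref{chain}, this proves \eqref{errors}.
\end{proof}

The two parts of the theorem correspond to two choices of the rule.

\begin{proof}[Proof of (a) in Theorem \ref{main}]
Uncover the columns in the order $n,n-1,\ldots,1$. This is a rule by Lemma
\ref{good}\,(1). If $\sigma,\tau\in G$ agree in columns $k+1,\ldots,n$, then
$\sigma\tau^{-1}\in G_k$, so they also agree in column $k$ when $O_k=\{k\}$.
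Hence at most $K_n$ of the events $B_m$ have positive probability. By the
definition of a move,
\[
d(X,Y)\leq\sum_md(Y_{m-1},Y_m)\leq c\sum_m\1_{B_m}.
\]
The Cauchy--Schwarz inequality and \eqref{errors} give
\begin{align*}
W_1^2(\nu_1,\nu_2)&\leq c^2K_n\sum_m\PP(B_m)^2\leq\tfrac12c^2K_nD^2,\\
\widetilde T_2(\nu_2|\nu_1)&\leq c^2K_n\,\E\sum_m\varepsilon_m^2
\leq2c^2K_nD^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of (b) in Theorem \ref{main}]
To a coupling $\pi$ of $\nu_1$ and $\nu_2$, associate the function
\[
a_\pi(\sigma,z):=\frac{\pi\{(\sigma,\tau):\tau\in G,\ z\notin\tau\}}
{\nu_1(\sigma)},\qquad\nu_1(\sigma)>0,\quad z\in\sigma .
\]
These nonnegative functions form a compact convex set in the Euclidean space
with scalar product
$\langle a,b\rangle:=\int\sum_{z\in\sigma}a(\sigma,z)b(\sigma,z)\,d\nu_1(\sigma)$.
Let $a$ be its element of least norm. Then
$\|a\|^2=\wideparen T_2(\nu_2|\nu_1)$, and $\langle a,a_\pi-a\rangle\geq0$ for
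all $\pi$. In other words, every coupling $(X,Y)$ satisfies
\begin{equation}\label{linear}
\|a\|^2\leq\E\sum_{z\in X\setminus Y}a(X,z).
\end{equation}

We apply this to the coupling given by the \emph{greedy rule}: $L(R)$ is an
$R$-free line, row or column, that maximizes
\[
\int a(\sigma,\sigma[L])\,d\nu_1^R(\sigma).
\]
This is a rule by Lemma \ref{good}\,(2). Let $w_m:=a(X,x_m)$ and $w_{n+1}:=0$.
The $w_m$ are functions of $X$, and $\E\sum_mw_m^2=\|a\|^2$. By Lemma
\ref{coupling} and the choice of $L_{m+1}$,
\begin{equation}\label{greedy}
\E\big[a(X,X[L])\,|\,\F_m\big]\leq\E[w_{m+1}\,|\,\F_m]
\qquad\text{for every $R_m$-free line $L$.}
\end{equation}
(For $m=n$ there is no such line.)

Let $\mathcal L_m$ be the set of lines displaced by $\Phi_m$. It is
$\F_m$-measurable, and empty outside $B_m$. A cell of $X$ that lies on no
displaced line is fixed by all the moves, and so belongs to $Y$. Therefore
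\begin{equation}\label{union}
\sum_{z\in X\setminus Y}a(X,z)\leq\sum_{m=1}^n\sum_{L\in\mathcal L_m}a(X,X[L]).
\end{equation}
The move $\Phi_m$ preserves each line parallel to $L_m$, and takes a
permutation containing $R_{m-1}+y_m$ to one containing $R_{m-1}+x_m$. So it
fixes the cells of $R_{m-1}$ and sends $y_m$ to $x_m$. Thus, on $B_m$, the set
$\mathcal L_m$ consists of one line through $x_m$, which contributes $w_m$, and
at most $c_H-1$ other lines, all of them $R_m$-free. Combining \eqref{linear},
\eqref{union} and \eqref{greedy}, and then conditioning on $X$, we get
\begin{align*}
\|a\|^2&\leq\E\sum_{m=1}^n\1_{B_m}\big(w_m+(c_H-1)w_{m+1}\big)\\
&=\E\sum_{m=1}^n\varepsilon_m\big(w_m+(c_H-1)w_{m+1}\big)
\leq c_H\,\|a\|\,\Big(\E\sum_{m=1}^n\varepsilon_m^2\Big)^{1/2},
\end{align*}
the last step being the Cauchy--Schwarz inequality. By \eqref{errors},
$\wideparen T_2(\nu_2|\nu_1)=\|a\|^2\leq2c_H^2D^2$.
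\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{onestep}]
Pinsker's inequality states that
$\frac12\sum_x|p(x)-r(x)|\leq\sqrt{H(p|r)/2}$. Applying it to $p$ and to $q$
gives the first estimate, by the triangle inequality.

For the second, let $\delta(u,v):=(u-v)_+/\sqrt u$ for $u>0$, $v\geq0$, and
$\delta(0,v):=0$. For $u,v\geq0$ and $w>0$,
\[
\delta(u,v)\leq\delta(u,w)+\delta(w,v).
\]
If $u\leq w$, this holds because $\delta$ is nondecreasing in its first
variable. If $u>w$, it follows from $(u-v)_+\leq(u-w)+(w-v)_+$ and
$\sqrt u\geq\sqrt w$. Next, the function $u\mapsto h(u,w):=u\log(u/w)-u+w$
vanishes at $w$ together with its derivative, and its second derivative is
$1/u$. By Taylor's formula,
\[
2h(u,w)\geq\frac{(u-w)^2}{\max(u,w)}=\delta(u,w)^2+\delta(w,u)^2 .
\]
At every point $x$ with $r(x)>0$, we thus have
\[
\delta\big(p(x),q(x)\big)
\leq\sqrt{2h\big(p(x),r(x)\big)}+\sqrt{2h\big(q(x),r(x)\big)} .
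\]
Since $\sum_xh(p(x),r(x))=H(p|r)$, and likewise for $q$, Minkowski's inequality
gives $\sum_x\delta(p(x),q(x))^2\leq2\Delta^2$. This is the second estimate.
\end{proof}

\end{document}
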